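\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ek}{\varepsilon_k}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sm}{\mathsf{s}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The exact rate of normal approximation for maximum likelihood estimators based on block maxima}
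\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Dombry and Ferreira, the maximum likelihood estimator (MLE) based on $k$ block maxima is asymptotically normal when the extreme value index $\gamma_0$ exceeds $-1/2$ and a second order condition holds. We determine the exact order of the error in this approximation, with no further assumption and on the whole range $\gamma_0>-1$. Once the misspecification bias is taken into account, the error is of order $k^{-1/2}$ for $\gamma_0>-1/3$, $k^{-1/2}\log k$ at $-1/3$, $k^{1+1/(2\gamma_0)}$ between $-1/2$ and $-1/3$, $1/\log k$ at $-1/2$, and $k^{\gamma_0+1/2}$ below $-1/2$. Upper and lower bounds hold for every distribution satisfying the assumptions. For $\gamma_0\ge-1/2$, no other centring or scaling of the three-dimensional estimator gives a better order. The bounds follow from one-term expansions that hold uniformly over convex sets.
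\end{abstract}

\noindent{\bf Key words}: Berry--Esseen bound, block maxima method, Edgeworth expansion, extreme value index, maximum likelihood estimator, non-regular model.

\section{Introduction}

The Block Maxima (BM) method cuts a long record into $k$ blocks of $m$ observations and fits a Generalized Extreme Value (GEV) distribution to the $k$ maxima, most often by maximum likelihood. Confidence statements about the extreme value index $\gamma_0$ then rest on a normal approximation. This approximation is delicate for two reasons: the support of the GEV distribution moves with its parameters, and the model is misspecified for finite $m$.

For exact GEV samples, Smith \cite{S85} described the limit laws of the MLE, which change at $\gamma_0=-1/2$. B\"ucher and Segers \cite{BS17} gave a complete proof of asymptotic normality above this value. For block maxima, Dombry \cite{D15} obtained consistency when $\gamma_0>-1$. Our starting point is Theorem 2.2 of Dombry and Ferreira \cite{DF}: for $\gamma_0>-1/2$ and under a second order condition, the MLE exists, is locally unique, and is asymptotically normal with an explicit bias. Global optimality was later studied by Zhang and Shaby \cite{ZS22} for exact samples, and by Carl, Padoan and Rizzelli \cite{CPR25} for block maxima, also of time series. For threshold exceedances, Zhou \cite{Z10} extended asymptotic normality down to $\gamma_0>-1$.

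These are limit theorems, and they do not say how accurate the normal approximation is. General Berry--Esseen theorems for likelihood estimators give the order $k^{-1/2}$ in regular models; see Pfanzagl \cite{P71}, Pinelis \cite{P16}, and Shao and Zhang \cite{SZ22}. They require smoothness and moment bounds on a fixed set of parameters, which the moving support violates. In non-regular models the closest work we know is that of Matsuda \cite{M83,M84}. He gave rates in the limit theorems of Woodroofe \cite{W72,W74}, which concern a single translation parameter in a correctly specified truncated family.

In this paper we show that the error for the BM estimator is exactly of order
\begin{equation}\label{eq:rate}
\ek=\begin{cases}
k^{-1/2}, & \gamma_0>-1/3,\\
k^{-1/2}\log k, & \gamma_0=-1/3,\\
k^{1+1/(2\gamma_0)}, & -1/2<\gamma_0<-1/3,\\
1/\log k, & \gamma_0=-1/2,\\
k^{\gamma_0+1/2}, & -1<\gamma_0<-1/2.
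\end{cases}
\end{equation}
We need no third order condition, and the observations need not have a density. The theorem of Dombry and Ferreira is a consequence.

The main obstacle is that, for $-1/2<\gamma_0<-1/4$, the observed information fluctuates by more than $\ek$. A bound on the size of the remainder in a linearization of the MLE therefore loses the rate. We use instead the exact formula for the density of the root of an estimating equation, an idea due to Skovgaard \cite{Sk90}, and apply it to a slightly randomized score equation. In this formula the observed information appears through its determinant, and its fluctuations average out. Below $-1/2$ we separate the endpoint from the other two parameters, as Smith did. We then find the sign of the leading error from Fisher's conditional distribution for location models \cite{F34}.

The paper is organized as follows. Section 2 contains the assumptions and the main results, and Section 3 compares the sources of error in the different ranges. The proofs are in Section 4. Appendix A collects formulas in endpoint coordinates, and Appendix B gives bounds on the derivatives of the log-likelihood.

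\section{Accuracy of the normal approximation for MLE}

\subsection{Framework and notations}

For $\theta=(\gamma,\mu,\sigma)$ with $\sigma>0$, the GEV log-likelihood is
\[
\ell(\theta,x)=(1+\gamma)\log z-z-\log\sigma,\qquad z=\Big(1+\gamma\frac{x-\mu}{\sigma}\Big)^{-1/\gamma},
\]
if $1+\gamma(x-\mu)/\sigma>0$, and $-\infty$ otherwise. Formulas at $\gamma=0$ are understood by continuity. We set $\theta_0=(\gamma_0,0,1)$ and $q(u)=(u^{-\gamma_0}-1)/\gamma_0$.

Let $M_{1,m},\dots,M_{k,m}$ be the maxima of disjoint blocks of $m$ i.i.d.\ observations with distribution function $F$, where $m=m_n$ and $k=k_n\to\infty$. With $V=(-1/\log F)^{\leftarrow}$ we may write $M_{i,m}=V(m/E_i)$, the $E_i$ being i.i.d.\ standard exponential. As in \cite{DF}, an MLE is a point at which $L_{k,m}(\theta)=\sum_i\ell(\theta,M_{i,m})$ is finite and has zero gradient.

Throughout, $\gamma_0>-1$. We consider two sets of assumptions.
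\begin{itemize}
\item Second order condition and block size. There are $\rho\le0$, a function $a>0$ and a function $A\to0$ of constant sign such that, for $x>0$,
\begin{equation}\label{eq:2nd}
\lim_{t\to\infty}\frac{1}{A(t)}\Big(\frac{V(tx)-V(t)}{a(t)}-\frac{x^{\gamma_0}-1}{\gamma_0}\Big)
=H(x):=\int_1^xs^{\gamma_0-1}\int_1^su^{\rho-1}\,du\,ds,
\end{equation}
and
\begin{equation}\label{eq:block}
m\to\infty,\qquad \sqrt k\,A(m)=O(1).
\end{equation}
\item Condition (C). Let $\cU_k=[k^{-3/2}/\log k,\,2\log k]$. There are $a_m>0$, $b_m\in\bbR$, $\rho_*>0$ and functions $\eta_n$ such that, for every $\delta>0$ and all large $n$,
\[
V(m/u)=b_m+a_m\,q\big(ue^{\eta_n(u)}\big),\qquad |\eta_n(u)|\le C_\delta\,k^{-1/2}(u^{-\delta}+u^{\rho_*}),\qquad u\in\cU_k.
\]
\end{itemize}
We shall see that \eqref{eq:2nd} and \eqref{eq:block} imply (C). Condition (C) also covers a GEV distribution $F$, with any $m\ge1$ and $\eta_n=0$.

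For $\gamma_0>-1/2$, let $\Sigma=I_{\theta_0}^{-1}$ be the inverse of the Fisher information \cite{PW80}. For $\gamma_0\le-1/2$, let $\Sigma$ be the inverse information of the submodel in which the right endpoint is known, written in the coordinates $(\gamma,\mu,\sigma)$; see \eqref{eq:Sigma}. This matrix has rank two, and $\Sigma_{11}=6\gamma_0^2/\pi^2$. The misspecification bias is the bounded sequence
\begin{equation}\label{eq:beta}
\beta_n=\sqrt k\,\Sigma\int_{\cU_k}\Big\{\frac{\partial\ell}{\partial\theta}\Big(\theta_0,\frac{V(m/u)-b_m}{a_m}\Big)-\frac{\partial\ell}{\partial\theta}\big(\theta_0,q(u)\big)\Big\}e^{-u}\,du .
\end{equation}
Finally, $d(\cdot,\cdot)$ is the supremum, over convex Borel sets, of the absolute difference between two laws. On the line it is within a factor two of the Kolmogorov distance.

\subsection{Main results}

Fix $\delta\in(0,1/2)$. Let $H_n$ be the set of $\theta$ for which $\sqrt k\,(\gamma-\gamma_0,(\mu-b_m)/a_m,\sigma/a_m-1)$ has norm at most $k^\delta$.

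\begin{proposition}\label{prop:unique}
Assume {\rm(C)}. With probability $1-o(\ek)$ there is exactly one MLE in $H_n$, and it is a local maximum of $L_{k,m}$.
\end{proposition}

Denote this MLE by $\widehat\theta_n$, defined arbitrarily on the exceptional event, and put
\[
W_n=\sqrt k\Big(\widehat\gamma_n-\gamma_0,\ \frac{\widehat\mu_n-b_m}{a_m},\ \frac{\widehat\sigma_n}{a_m}-1\Big)^T .
\]

\begin{theorem}\label{th:main}
Assume {\rm(C)}.
\begin{enumerate}
\item[(a)] For every matrix $\Pi$ such that $\Pi\Sigma\Pi^T$ is invertible,
\[
d\big(\Pi W_n,\ \cN(\Pi\beta_n,\Pi\Sigma\Pi^T)\big)=O(\ek).
\]
This covers the whole vector if $\gamma_0>-1/2$, and any one or two of its coordinates for all $\gamma_0>-1$.
\item[(b)] If $\gamma_0\ge-1/2$, then
\[
\liminf_{n\to\infty}\ \ek^{-1}\inf_{\cN}d(W_n,\cN)>0,
\]
where the infimum is over all Gaussian laws. The same holds for $\sqrt k(\widehat\gamma_n-\gamma_0)$ alone for every $\gamma_0>-1/2$ outside a set $\mathcal E\subset(-1/3,\infty)$. This set does not depend on $F$ and has finitely many points in each bounded interval.
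\item[(c)] If $-1<\gamma_0\le-1/2$, then
\[
\liminf_{n\to\infty}\ \ek^{-1}d\big(\sqrt k(\widehat\gamma_n-\gamma_0),\ \cN(\beta_{n,1},6\gamma_0^2/\pi^2)\big)>0 .
\]
\end{enumerate}
\end{theorem}

The next result gives the exact error in the theorem of Dombry and Ferreira. Their bias vector is $b=\bbE[\partial_x\partial_\theta\ell(\theta_0,q(E))H(1/E)]$.

\begin{theorem}\label{th:2nd}
Assume \eqref{eq:2nd} and \eqref{eq:block}, and normalize with $a_m=a(m)$ and $b_m=V(m)$. Then Proposition~\ref{prop:unique} and Theorem~\ref{th:main} hold, with $\beta_n$ replaced by the bounded sequence $\beta_n'$ defined in \eqref{eq:betaprime}. If moreover $\gamma_0>-1/2$ and $\sqrt kA(m)\to\lambda$, then $\beta_n'\to\lambda I_{\theta_0}^{-1}b$ and
\[
d\big(W_n,\ \cN(\lambda I_{\theta_0}^{-1}b,I_{\theta_0}^{-1})\big)\ \asymp\ \ek+|\beta_n'-\lambda I_{\theta_0}^{-1}b| .
\]
\end{theorem}

\begin{remark}
The range $\gamma_0>-1$ cannot be enlarged. When $\gamma\le-1$, every term of $L_{k,m}$ is strictly decreasing in the endpoint. Hence every MLE has $\widehat\gamma_n>-1$, and $\sqrt k(\widehat\gamma_n-\gamma_0)$ cannot have a non-degenerate normal limit if $\gamma_0\le-1$.
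\end{remark}

\begin{remark}
The constants depend on $\gamma_0$ and are not uniform near $-1/3$, $-1/2$ and $-1$. We do not locate the set $\mathcal E$, which consists of the zeros of the skewness coefficient of $\widehat\gamma_n$. As in \cite{DF}, the case $\sqrt k|A(m)|\to\infty$ is not treated.
\end{remark}

\section{Theoretical comparisons: the source of the error}

The statements of this section are read off from Propositions~\ref{prop:exp} and~\ref{prop:irr} below. They involve the positive constant
\begin{equation}\label{eq:e}
e(\gamma_0)=\frac6{\pi^2}\,\Gamma(2+\gamma_0)\{\digamma(1)-\digamma(1+\gamma_0)\},\qquad -1<\gamma_0<0,
\end{equation}
where $\digamma=\Gamma'/\Gamma$.

\subsubsection*{(i) Skewness, for $\gamma_0\ge-1/3$}
The leading correction is a Gaussian density times a cubic polynomial, as in a classical Edgeworth expansion. At $-1/3$ the third moment of the score diverges logarithmically.

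\subsubsection*{(ii) One maximum close to the endpoint, for $-1/2\le\gamma_0<-1/3$}
With probability of order $\ek$, one of the maxima lies within a standard error of the right endpoint. It then moves the estimator by a full standard error. The resulting correction \eqref{eq:psiW} is explicit, and it cannot be absorbed into the mean and the covariance. The loss of accuracy is large: $\ek=k^{-1/4}$ at $\gamma_0=-0.4$, and $\ek=k^{-1/9}$ at $\gamma_0=-0.45$.

\subsubsection*{(iii) Estimation of the endpoint, for $\gamma_0\le-1/2$}
The endpoint is now estimated faster than $k^{-1/2}$, but its error still affects $\widehat\gamma_n$. At $\gamma_0=-1/2$, the law of $\sqrt k(\widehat\gamma_n-\gamma_0)$ is within $o(\ek)$ of a normal law with variance
\[
\frac{3}{2\pi^2}+\frac{36(\log2)^2}{\pi^3\log k}.
\]
For $\gamma_0<-1/2$, it is within $o(\ek)$ of the normal law with variance $6\gamma_0^2/\pi^2$ and mean $\beta_{n,1}+\ek\,e(\gamma_0)\,\bbE\zeta_k$. Here $\zeta_k$ is the normalized error of the MLE in the Weibull translation model, and $\bbE\zeta_k$ is negative and bounded away from zero. In both cases the leading error for $\widehat\gamma_n$ can be corrected. This is why part (c) of Theorem~\ref{th:main}, unlike part (b), concerns one specified normal law.

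\section{Main proofs}

The constants $c,C>0$ may change from line to line. An event is \emph{overwhelming} if its complement has probability $O(k^{-j})$ for every $j$. It is enough to prove each assertion along a subsequence of an arbitrary subsequence, so we assume that bounded sequences converge. Condition (C) is in force until the proof of Theorem~\ref{th:2nd}.

\subsection{Reductions and concavity}

Put $Z_i=E_ie^{\eta_n(E_i)}$ if $E_i\in\cU_k$, and $Z_i=1$ otherwise. Since $\bbP(E\notin\cU_k)=o(k^{-3/2})$, the normalized maxima equal $q(Z_1),\dots,q(Z_k)$ with probability $1-o(k^{-1/2})$. By affine equivariance, we may replace the sample by the $q(Z_i)$ and take $a_m=1$, $b_m=0$. Note that $\sup_{\cU_k}|\eta_n|=O(k^{-1/2+\delta})$ for every $\delta>0$. In particular $\frac12\min\cU_k\le Z_i\le3\log k$.

When $\gamma_0<0$ we write $\alpha=-1/\gamma_0$, $\kappa=\alpha-1$ and $X_i=Z_i^{1/\alpha}$. The \emph{endpoint coordinates} $\vartheta=(a,r,s)$ are defined by
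\[
\gamma=-1/a,\qquad \mu=\alpha(1+s-e^{-r/a}),\qquad \sigma=\alpha e^{-r/a}/a .
\]
The point $\theta_0$ corresponds to $\vartheta_0=(\alpha,0,0)$, and $P$ denotes the Jacobian $\partial\theta/\partial\vartheta$ there. Up to a constant, $\ell(\theta,q(Z))$ equals the Weibull log-likelihood
\[
\ell^W(\vartheta,X)=\log a+r+(a-1)\log w-z,\qquad w=X+s,\quad z=e^rw^a .
\]
If $a>1$, it tends to $-\infty$ as $w\downarrow0$.

We work with the parameter $\theta$ when $\gamma_0>-1/3$, and then set $P=\Id$. We work with $\vartheta$ when $\gamma_0\le-1/3$. In the working coordinates, $\dot\ell(u)$ and $\ddot\ell(u)$ are the gradient and the Hessian at the central parameter for the observation $q(u)$, and $I$ is the information matrix. The subscript $\circ$ selects the first two coordinates. The vector $\nu=(-I_\circ^{-1}I_{\circ3},1)$ is discussed in Appendix A. With
\[
\sm_0=\sqrt k\int_{\cU_k}\{\dot\ell(ue^{\eta_n(u)})-\dot\ell(u)\}e^{-u}du,
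\]
we have $\beta_n=PI^{-1}\sm_0$ if $\gamma_0>-1/2$, and $\beta_n=P(I_\circ^{-1}\sm_{0,\circ},0)$ otherwise. The sequence $\sm_0$ is bounded by (C) and the bounds of Appendix B.

Local concavity was used in \cite{DF} and \cite{ZS22}. We need it with overwhelming probability and up to the boundary of the support.

\begin{lemma}\label{lem:conc}
\begin{enumerate}
\item[(i)] Let $\gamma_0>-1/3$. Overwhelmingly, $h\mapsto L_{k,m}(\theta_0+h/\sqrt k)$ is finite with Hessian at most $-c\,\Id$ on $|h|\le2\log k$. If $\gamma_0\ge0$, this holds on $|h|\le k^\delta$ for any $\delta<1/2$.
\item[(ii)] Let $\gamma_0<0$. There is a ball $B_0$ centred at $\vartheta_0$ such that, overwhelmingly, $k^{-1}\sum_i\nabla^2\ell^W(\vartheta,X_i)\le-c\,\Id$ on the convex set $\{\vartheta\in B_0:s>-\min_iX_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T_i=D(Z_i)/\sqrt k$, with $D$ as in Lemma~\ref{lem:B1}. Then $k\bbE T_1^2=O(1)$ and $T_i\le k^{-c}$. If $\gamma_0\ge0$, even $T_i\le k^{-1/2}\log^Ck$. By Bernstein's inequality, overwhelmingly, $\sum T_i^2\le C$ and the Hessian at $h=0$ is as close to $-I$ as we wish. On the stated balls it varies by at most $C|h|\sum T_i^3=o(1)$.

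(ii) Use \eqref{eq:hess}, with $|v|=1$ and $\vartheta$ near $\vartheta_0$. For $w$ below a small constant, its right-hand side is at least $\frac{a-1}2v_3^2/w^2-2|v_1v_3|/w\ge-2/(a-1)$. For larger $w$ it is at least $-C(1+z)$. So $-\nabla^2\ell^W\ge-C(1+X^{\alpha+1})\Id$ whenever $w>0$.

Let a compact interval $\mathcal X$ increase to $(0,\infty)$. Under the exact Weibull law, the matrix $\bbE[-\nabla^2\ell^W(\vartheta_0,X);X\in\mathcal X]$ tends to $I$ if $\alpha>2$. If $\alpha\le2$, its last diagonal entry tends to $+\infty$, the other entries converge, and $I_\circ$ is positive definite. In both cases we can fix $\mathcal X$ and $c>0$ so that the matrix
\[
H_*(X)=\big(-\nabla^2\ell^W(\vartheta_0,X)-c\,\Id\big)\one_{X\in\mathcal X}-C(1+X^{\alpha+1})\Id\,\one_{X\notin\mathcal X}
\]
has positive definite mean under the exact law, hence uniformly so under the law of $X_1$ for large $n$. By uniform continuity on $\mathcal X$, we have $-\nabla^2\ell^W(\vartheta,X)\ge H_*(X)$ for $\vartheta$ in a small ball $B_0$ and $w>0$. The $H_*(X_i)$ are bounded by a power of $\log k$, and Hoeffding's inequality applies.
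\end{proof}

\subsection{An expansion for $\gamma_0\ge-1/2$}

Let $\omega_k=\log k$ if $\gamma_0=-1/2$, and $\omega_k=1$ otherwise. Set
\[
n_k=\sqrt{k\omega_k},\qquad \sD_k=\diag(k^{-1/2},k^{-1/2},n_k^{-1}),\qquad P_k=\sqrt k\,P\sD_k,\qquad R=\log(1/\ek),
\]
and fix $\tau\in(0,1]$. To one observation we attach a local log-likelihood $l(h)$, a size $T$ and a cut-off $\chi=\chi(h)$, using the functions $D$ and $D_W$ of Appendix B.
\begin{itemize}
\item Case R, $\gamma_0>-1/3$: \ $l(h)=\ell(\theta_0+\sD_kh,q(Z))$, \ $T=D(Z)/\sqrt k$, \ $\chi=1$.
\item Case W, $2\le\alpha\le3$: \ $l(h)=\ell^W(\vartheta_0+\sD_kh,X)$ and, with $y=n_kX$,
\[
T=\max\{1/y,\ D_W(X)/\sqrt k\},\qquad \chi=\one_{y+h_3>\tau}.
\]
\end{itemize}
In Case R we have $T\le k^{-c}$. In Case W we have $\{T\le1\}=\{y\ge1\}$ and $\bbP(y\le t)\le2(t/n_k)^\alpha$; also $kn_k^{-\alpha}=\ek$ when $\alpha<3$.

Write $\xi=\nabla l(h)$ and $\Xi=-\nabla^2l(h)$, and let $\xi^0,\Xi^0$ be their values at $h=0$. For $|h|\le R$ and $1\le j\le4$, Appendix B and the tail bound on $y$ give the following facts.
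\begin{enumerate}
\item[(F1)] $|\nabla^jl(0)|\le CT^j$. If $T(1+|h|)\le1/2$, then $\chi=1$ and $|\nabla^jl(h')|\le CT^j$ for $|h'|\le|h|$.
\item[(F2)] $\chi(|\xi|+|\Xi|)\le C$, where $C$ depends on $\tau$.
\item[(F3)] $k\bbE\min(1,T^2)=O(1)$ and $k\bbE\min(T,T^3)=O(\ek)$. If $\gamma_0\ge-1/3$, then also $k\bbE\min(T,T^4)=o(\ek)$.
\end{enumerate}

\subsubsection*{The Gaussian term}
Define
\[
\sm=k\bbE\xi^0,\qquad \sJ=k\bbE[\Xi^0;T\le1],\qquad \sC=k\bbE[\xi^0\xi^{0T};T\le1],
\]
and let $\phi_n$ be the density of $\cN(\sJ^{-1}\sm,\sJ^{-1}\sC\sJ^{-1})$. When $\gamma_0=-1/2$, the letter $I$ stands for $\diag(I_\circ,1)$ in the rest of this subsection.

\begin{lemma}\label{lem:gauss}
The sequence $\sm$ is bounded, and $\sJ,\sC\to I$. The image of $\phi_n$ under $P_k$ has mean $\beta_n+O(\ek)$ and covariance $\Sigma+O(\ek)$. If $\gamma_0=-1/2$, this covariance is $\Sigma+\ek P\nu\nu^TP^T+o(\ek)$.
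\end{lemma}

\begin{proof}
Let $\gamma_0>-1/2$. We show that $\sm=\sm_0+O(\ek)$ and $\sJ,\sC=I+O(\ek)$. Recall that $\bbE\dot\ell(E)=0$. If $f$ is an entry of $\ddot\ell$ or of $\dot\ell\dot\ell^T$, then (C) and the bounds on $uf'(u)$ in Appendix B give $\bbE[|f(Z)-f(E)|;E\in\cU_k]=O(k^{-1/2})$. It remains to control the truncations. In Case R, H\"older's inequality gives $\bbE[D(E)^j;E\notin\cU_k]=O(k^{-(3-j)/2})$ for $j=1,2$. In Case W, large values of $E$ are negligible, $\min\cU_k\le k^{-\alpha/2}$, and
\[
k^{1-j/2}\,\bbE[E^{-j/\alpha};E<2k^{-\alpha/2}]=O(k^{1-\alpha/2}),\qquad j=1,2 .
\]

Let now $\gamma_0=-1/2$. The matrices $\bar J=\bbE[-\ddot\ell(Z);y\ge1]$ and $\bar C=\bbE[\dot\ell\dot\ell^T(Z);y\ge1]$ are the versions of $\sJ$ and $\sC$ without rescaling of the last coordinate. As above, $\sqrt k\,\bbE\dot\ell(Z)=\sm_0+O(k^{-1/4})$, and all their entries but the last are within $O(k^{-1/4})$ of those in \eqref{eq:info}. The last entries are the means of $(1+2Z)/Z$ and $(1-2Z)^2/Z$ on $\{Z\ge n_k^{-2}\}$. They are both equivalent to $\log k$, and their difference is bounded. Block inversion gives
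\[
\bar J^{-1}=\diag(I_\circ^{-1},0)+\frac{\nu\nu^T+o(1)}{\log k},\qquad \bar J^{-1}\bar C\bar J^{-1}=\bar J^{-1}+O(\log^{-2}k),
\]
and the claims follow.
\end{proof}

Let $\phi=\lim\phi_n$ be the density of $\cN(\bar h,I^{-1})$. Its third marginal has density $\phi_3$, distribution function $\Phi_3$ and variance $\varrho=(I^{-1})_{33}$.

\subsubsection*{The correction term}
For $\gamma_0\ge-1/3$, let $l',l'',l'''$ be the derivative tensors of $l$ at $0$, and put
\begin{multline}\label{eq:G}
G(h,v)=\lim_{n\to\infty}\frac k{\ek}\,\bbE\Big[\tfrac12l'''[v,h,h]+l'[v]\,l''[v,h]+\tfrac16l'[v]^3\\
-\tr\big\{I^{-1}(l'''[h]+l'[v]\,l'')\big\}\,;\ T\le1\Big].
\end{multline}
In Case R the limit is, by dominated convergence, the same expression for the derivatives of $\ell$ under the exact GEV law. For $\alpha=3$, Lemma~\ref{lem:B2} allows us to replace $l$ by $2\log(y+h_3)$, at a cost $O(k^{-1/2})=o(\ek)$. Since $k\bbE[y^{-3};y\ge1]\sim\frac32\ek$, we get
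\begin{equation}\label{eq:G3}
G(h,v)=3v_3h_3^2-6v_3^2h_3+2v_3^3-6\varrho(h_3-v_3).
\end{equation}
In both cases we set $\psi_\tau=\psi=G(h,-I^{-1}\nabla)\phi$, where the derivatives act on $\phi$ only.

For $2\le\alpha<3$ and $0\le\tau\le1$, put
\begin{multline*}
\Upsilon_\tau(x,y)=\one_{x+y>\tau}\,\phi_3\Big(x-\frac{\varrho\kappa}{x+y}\Big)\Big(1+\frac{\varrho\kappa}{(x+y)^2}\Big)-\phi_3(x)+\frac{\varrho\kappa}y\phi_3'(x)\\
-\frac{\one_{y\ge1}}{y^2}\Big\{\varrho\kappa\,(x\phi_3(x))'+\frac{\varrho^2\kappa^2}2\phi_3''(x)\Big\},
\end{multline*}
and
\begin{equation}\label{eq:psiW}
\psi_\tau(h)=\frac{\phi(h)}{\phi_3(h_3)}\int_0^\infty\Upsilon_\tau(h_3,y)\,\alpha y^{\alpha-1}dy,\qquad \psi=\psi_0 .
\end{equation}

For a vector $e\ne0$, let $\phi_e$ and $\psi_e$ be the densities of the images of $\phi$ and $\psi$ under $h\mapsto e\cdot h$. We call $e$ \emph{essential} if $\psi_e$ is not a linear combination of $\phi_e'$ and $\phi_e''$. The canonical basis is $e_1,e_2,e_3$.

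\begin{lemma}\label{lem:psi}
The function $\psi$ is integrable, $\int\psi=0$, and $\psi=\sup_{\tau>0}\psi_\tau$. An essential vector exists for every $\gamma_0\ge-1/2$. The vector $e_1$ is essential for every $\gamma_0>-1/2$ outside a set $\mathcal E$ as in Theorem~\ref{th:main}.
\end{lemma}

\begin{proof}
\emph{The case $\gamma_0\ge-1/3$.} Integrate by parts. The terms of \eqref{eq:G} whose degree in $v$ exceeds their degree in $h$ contribute nothing to $\int\psi$, and the two remaining terms cancel. The ratio $\psi/\phi$ is a polynomial whose cubic part $G_3(h)$ is the cubic part of $G(h,h)$. Conditioning on $e\cdot h$, we see that $e$ is essential if $G_3(I^{-1}e)\ne0$. For $\alpha=3$, \eqref{eq:G3} shows that $\psi/\phi$ depends on $h_3$ only and that $G_3(h)=-h_3^3$. So $e_3$ is essential.

In Case R, $G_3(h)=\bbE[\frac12\ell'''+\ell'\ell''+\frac16\ell'^3]$, with derivatives taken at $t=0$ along the line $\theta_0+th$. For $h=(0,1,\gamma_0)$ the log-likelihood on this line is $\log p-pE$ plus a constant, where $p=(1+\gamma_0t)^{1/\gamma_0}$. Hence $\bbE\ell'''=3\gamma_0-1$, $\bbE\ell'\ell''=1-\gamma_0$ and $\bbE\ell'^3=-2$. Therefore
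\[
G_3(0,1,\gamma_0)=(1+3\gamma_0)/6\ne0 .
\]

Next, the derivatives of $\ell$ at $(\theta_0,q(u))$ are polynomials in $u$, $u^{\gamma_0}$ and $\log u$, with coefficients rational in $\gamma_0$. So $G_3(I^{-1}e_1)$ is a meromorphic function of $\gamma_0$. As $\alpha\downarrow3$ it equals
\[
(\kappa-\kappa^2+\kappa^3/6)\,\dot s^3\,\bbE E^{-3/\alpha}+O(1),
\]
where $\dot s$ is the derivative of the endpoint coordinate $s$ in the direction $I_{\theta_0}^{-1}e_1$. By Appendix A, $\dot s$ has a non-zero limit. The first factor tends to $-2/3$, so the function is unbounded and does not vanish identically. We take for $\mathcal E$ its zeros in $(-1/3,\infty)$.

\emph{The case $2\le\alpha<3$.} Clearly $\psi_\tau\uparrow\psi$ as $\tau\downarrow0$. For fixed $y$, the first term of $\Upsilon_0$ is the derivative of $\Phi_3(x-\varrho\kappa/(x+y))$ on $x>-y$, hence a probability density in $x$. Thus $\int\Upsilon_0\,dx=0$. Moreover $\int|\Upsilon_0|\,dx\le C\min(y^{-1},y^{-3})$. For large $y$ this follows from Taylor's formula on $|x|\le y/2$ and from Gaussian tails elsewhere. Fubini's theorem gives $\psi\in L^1$ and $\int\psi=0$.

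Let $\Psi(x)=\int_{-\infty}^x\psi_{e_3}$. To show that $e_3$ is essential, we show that $\Psi/\phi_3$ is not affine on $x\ge0$. Put $\varpi(v)=\exp(-\bar h_3v-\varrho v^2/2)$, so that $\phi_3(x-\varrho v)=\phi_3(x)e^{xv}\varpi(v)$. Then
\[
\frac1{\phi_3(x)}\int_{-\infty}^x\Upsilon_0(x',y)\,dx'=-\varrho\int_0^{\kappa/(x+y)}e^{xv}\varpi(v)\,dv+\text{(affine in $x$)}.
\]
Integrating over $y\le y_0$ gives, up to an affine function of $x$,
\[
-\varrho\int_0^\infty\min\{y_0,(\kappa/v-x)_+\}^\alpha\,e^{xv}\varpi(v)\,dv .
\]
On $v\le\kappa/y_0$, we may replace the minimum by $y_0$ and $e^{xv}$ by $1+xv$, with an error $O(y_0^{\alpha-3})$; the result is affine. On $v>\kappa/y_0$, the integrand is $(\kappa/v)^\alpha g(xv)\varpi(v)$, where $g(t)=e^t(1-t/\kappa)_+^\alpha$. Letting $y_0\to\infty$, we obtain
\[
\frac{\Psi(x)}{\phi_3(x)}=\text{(affine)}-\varrho\kappa^\alpha\int_0^\infty\{g(xv)-1-g'(0)xv\}\,v^{-\alpha}\varpi(v)\,dv .
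\]
The brace is $O(x^2v^2)$ and $g''(0)=-1/\kappa$. So the last integral is equivalent to a non-zero multiple of $x^2$ as $x\downarrow0$, and it is not affine.

\emph{The vector $e_1$ for $2<\alpha\le3$.} Here $\psi/\phi$ depends on $h_3$ only. Under $\phi$, the coordinate $h_1$ is $\nu_1h_3$ plus an independent Gaussian variable, and $\nu_1\ne0$. The Fourier transforms therefore satisfy $(\hat\psi_{e_1}/\hat\phi_{e_1})(t)=(\hat\psi_{e_3}/\hat\phi_{e_3})(\nu_1t)$. A vector is essential exactly when this ratio is not a combination of $t$ and $t^2$. So $e_1$ is essential together with $e_3$.
\end{proof}

\subsubsection*{A local estimate}
Let $U$ be a symmetric random vector in $\bbR^3$, independent of the data, whose characteristic function is $C^\infty$ and supported in the unit ball. Its density can be taken to be the square of the Fourier transform of an even test function; it is bounded and has all moments. Fix $\Lambda\ge1$, and let $f_k$ be the density of $U_k=U/(\Lambda\sqrt k)$. With $S(h)=\sum_i\xi_i$ and $J(h)=\sum_i\Xi_i$, define
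\[
\widetilde p_n(h)=\bbE\Big[f_k(S(h))\,\det J(h)\,\prod_{i=1}^k\chi_i(h)\Big].
\]

\begin{lemma}\label{lem:local}
For fixed $\tau$ and $\Lambda$, we have $|\widetilde p_n(h)-\phi_n(h)|\le C\ek(1+|h|)^{-4}$ on $|h|\le R$. For each fixed $h$, $\ek^{-1}(\widetilde p_n-\phi_n)(h)\to\psi_\tau(h)$.
\end{lemma}

\begin{proof}
Let $|h|\le R$, let $t\in\mathbb C^3$ with $|\mathrm{Im}\,t|\le1$, and put $N=1+|h|+|t|$ and $\sa=\sm-\sJ h$. Define
\[
\cF(t)=\bbE\Big[e^{it\cdot S}\det J\prod_i\chi_i\Big],\qquad \cF_0(t)=\det\sJ\;e^{it\cdot\sa-t^T\sC t/2}.
\]
Both functions are entire, by (F2). Fourier inversion gives
\begin{equation}\label{eq:inv}
(2\pi)^3(\widetilde p_n-\phi_n)(h)=\int_{\bbR^3}\{\hat f_k(t)\cF(t)-\cF_0(t)\}\,dt .
\end{equation}

\emph{Step 1: one observation.} Put
\begin{align*}
Q_1&=\chi e^{it\cdot\xi}-1-it\cdot\xi^0+\one_{T\le1}\{it\cdot\Xi^0h+\tfrac12(t\cdot\xi^0)^2\},\\
Q_2&=\chi e^{it\cdot\xi}\,\Xi-\one_{T\le1}\Xi^0 .
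\end{align*}
Then
\begin{equation}\label{eq:Q}
|Q_1|+|Q_2|\le CN^3\min(T,T^3),\qquad \chi|\Xi|^2\le C(1+|h|)^3\min(T,T^3).
\end{equation}
Indeed, if $T(1+|h|)\le1/2$, this follows from Taylor's formula and (F1). Otherwise $NT\ge1/2$, and we bound each term separately by (F1) and (F2). The same distinction gives $k\bbE\chi|\Xi|\le C$. With $\varphi(t)=\bbE\chi e^{it\cdot\xi}$ and $\mathcal J(t)=k\bbE\chi e^{it\cdot\xi}\Xi$, we have $|\mathcal J|\le C$ and
\begin{equation}\label{eq:phi}
k(\varphi-1)=it\cdot\sa-\tfrac12t^T\sC t+k\bbE Q_1,\qquad \mathcal J=\sJ+k\bbE Q_2 .
\end{equation}
Both remainders are $O(\ek N^3)$, by (F3).

\emph{Step 2: the determinant.} Expand $\det\sum_i\Xi_i$ multilinearly in the columns. Triples of distinct indices factorize by independence. Each other term contains two columns of the same $\Xi_i$. If $M$ denotes the largest absolute $2\times2$ minor of $\Xi$, we get
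\begin{equation}\label{eq:det}
\cF=\frac{(k-1)(k-2)}{k^2}\,\varphi^{k-3}\det\mathcal J+O\big((|\varphi|^{k-2}+|\varphi|^{k-1})\,k\bbE\chi M\big).
\end{equation}
By \eqref{eq:Q}, $k\bbE\chi M\le C\ek(1+|h|)^3$.

\emph{Step 3: a uniform bound.} We claim that, for $|t|\le\Lambda\sqrt k+1$,
\begin{equation}\label{eq:unif}
\big|e^{-it\cdot\sa}(\cF-\cF_0)(t)\big|\le C\ek(1+|h|)^3e^{-c|t|}.
\end{equation}
First let $|t|\le c_1/\ek$, with $c_1$ small. Since $\ek\ge k^{-1/2}$, the quantity $|\varphi-1|\le CN^2/k$ is small and $N^4/k\le C\ek N^3$. So, for $j\le3$,
\[
(k-j)\log\varphi=it\cdot\sa-\tfrac12t^T\sC t+O(\ek N^3).
\]
The remainder is at most $Cc_1|t|^2+C$, because $\ek R^3\to0$. Together with \eqref{eq:phi} and \eqref{eq:det}, this gives \eqref{eq:unif}.

Now let $|t|>c_1/\ek$. On the event $\{1\le E\le2\}$ we have $\chi=1$ and $\sD_k^{-1}\xi=\dot\ell(E)+o(1)$, uniformly. The coordinates of $\dot\ell$ and the constant $1$ are linearly independent analytic functions. Hence the conditional law of $\dot\ell(E)$ on this event has an invertible covariance, and its characteristic function has modulus less than one away from the origin. It follows that the conditional law of $\sD_k^{-1}\xi$, tilted by $e^{-\mathrm{Im}\,t\cdot\xi}=1+o(1)$, has a characteristic function of modulus at most $1-c|v|^2$ for $|v|\le\Lambda+1$. Therefore
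\[
|\varphi(t)|\le\varphi(i\,\mathrm{Im}\,t)-c|\sD_k\mathrm{Re}\,t|^2\le1+\frac{CR}k-\frac{c|t|^2}{k\omega_k}.
\]
As $\ek\omega_k\le1$, we obtain $|\varphi|^{k-3}\le e^{CR-c|t|}$. Since $|t|\ge c_1e^R$, this proves \eqref{eq:unif}.

Write the integrand in \eqref{eq:inv} as $\hat f_k(\cF-\cF_0)+(\hat f_k-1)\cF_0$, and factor out $e^{it\cdot\sa}$. By Cauchy's inequalities and \eqref{eq:unif}, the remaining factor and its derivatives up to order seven are $O(\ek(1+|h|)^3e^{-c|t|})$. Here we use that $\hat f_k-1$ and its derivatives are $O((1+|t|)^2/k)$. Since $1+|\sa|\asymp1+|h|$, seven integrations by parts give the first assertion.

\emph{Step 4: the limit.} Fix $h$ and a real $t$. We check that $k\bbE\chi M=o(\ek)$ and that
\[
G_\tau(h,t)=\lim_{n\to\infty}\ek^{-1}k\,\bbE[Q_1+\tr(I^{-1}Q_2)]
\]
exists. If $\gamma_0\ge-1/3$, expand one order further than in Step 1. The remainder and $\chi M$ are both $O(\min(T,T^4))$, so (F3) gives $G_\tau(h,t)=G(h,it)$.

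Let $2\le\alpha<3$. The region $y\notin[1/y_0,y_0]$ contributes $O(y_0^{1-\alpha}+y_0^{\alpha-3})+o(1)$ to $\ek^{-1}k\bbE\min(T,T^3)$. On $[1/y_0,y_0]$, the measure $\ek^{-1}k\bbP(y\in\cdot)$ converges weakly to $\alpha y^{\alpha-1}dy$. By Lemma~\ref{lem:B2}, on this interval and where $\chi=1$, the derivatives of $l$ converge uniformly to those of $\kappa\log(y+h_3)$. The limiting Hessian has rank one, so $k\bbE\chi M=o(\ek)$. With $v=\kappa/(h_3+y)$, we obtain
\begin{multline*}
G_\tau(h,t)=\int_0^\infty\Big[\one_{h_3+y>\tau}\,e^{it_3v}\Big(1+\frac{\varrho v^2}\kappa\Big)-1-\frac{it_3\kappa}y\\
+\frac{\one_{y\ge1}}{y^2}\Big(it_3\kappa h_3+\frac{\kappa^2t_3^2}2-\varrho\kappa\Big)\Big]\alpha y^{\alpha-1}dy .
\end{multline*}

In all cases, \eqref{eq:phi} and \eqref{eq:det} now yield $\cF=\cF_0\{1+\ek G_\tau+o(\ek)\}$. By \eqref{eq:unif} and dominated convergence, $\ek^{-1}(\widetilde p_n-\phi_n)(h)$ tends to
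\[
\frac{\det I}{(2\pi)^3}\int G_\tau(h,t)\,e^{it\cdot I(\bar h-h)-t^TIt/2}\,dt .
\]
Without the factor $G_\tau$ this expression is $\phi(h)$. Multiplication by $it$ acts on $\phi$ as $-I^{-1}\nabla$, and multiplication by $e^{it_3v}$ translates $\phi$ by $vI^{-1}e_3$. This translation changes $h_3$ by $\varrho v$ and leaves $\phi(h)/\phi_3(h_3)$ unchanged. The limit is therefore $\psi_\tau(h)$.
\end{proof}

\begin{proposition}\label{prop:exp}
Let $\gamma_0\ge-1/2$. With probability $1-o(\ek)$ there is an MLE with $|W_n|\le C\log k$. For this MLE, uniformly over convex sets $K$,
\[
\bbP(P_k^{-1}W_n\in K)=\int_K(\phi_n+\ek\psi)+o(\ek).
\]
\end{proposition}

\begin{proof}
Let $\widetilde L=\sum_il_i$, and let $\mathcal D$ be the set of $|h|<2R$ where $\widetilde L$ is finite. By Lemma~\ref{lem:conc}, there is an overwhelming event $\mathcal C$, depending only on the data, on which $\mathcal D$ is convex and $J\ge(c/\omega_k)\Id$ on $\mathcal D$.

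\emph{Step 1: the randomized equation.} On $\mathcal C$ the map $S$ is injective on $\mathcal D$. Let $h^*$ be the solution of $S(h)=U_k$, if $\mathcal C$ holds and there is a solution with $|h|\le R$. By a change of variables given the data, $h^*$ has the sub-probability density
\[
p_n(h)=\one_{|h|\le R}\ \bbE\big[\one_{\mathcal C}\one_{h\in\mathcal D}\,f_k(S(h))\det J(h)\big].
\]
The integrand is non-negative, so inserting $\prod\chi_i$ decreases it. When $\prod\chi_i=1$, the product $f_k|\det J|$ is bounded by a power of $k$, and the factor $\one_{\mathcal C}$ can be dropped. Thus $p_n\ge\widetilde p_n-O(1/k)$ on $|h|\le R$, for each $\tau$.

Put $g_n=\ek^{-1}(p_n-\phi_n)$. Lemma~\ref{lem:local} with $\tau=1$ gives $g_n\ge-C(1+|h|)^{-4}$ on $|h|\le R$. The same bound holds for $|h|>R$, where $\ek^{-1}\le e^{|h|}$. Also $\liminf g_n\ge\sup_\tau\psi_\tau=\psi$ pointwise. Hence $\int(\psi-g_n)_+\to0$ by dominated convergence. Since $\int g_n\le0=\int\psi$, we conclude that
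\begin{equation}\label{eq:L1}
\int|p_n-\phi_n-\ek\psi|=o(\ek).
\end{equation}
In particular, $h^*$ exists with probability $1-o(\ek)$.

\emph{Step 2: existence.} Let $\mathcal G$ be the event that $h^*$ exists and $\omega_k|U_k|\le k^{-1/4}$. Then $\bbP(\mathcal G^c)=o(\ek)$. On $\mathcal G$, for $h\in\mathcal D$,
\[
\widetilde L(h)\le\widetilde L(h^*)+U_k\cdot(h-h^*)-c|h-h^*|^2/\omega_k .
\]
The set $\{\widetilde L\ge\widetilde L(h^*)\}$ thus lies within $C\omega_k|U_k|$ of $h^*$. It is compact in $\mathcal D$, because $\widetilde L\to-\infty$ at the boundary of the support. So $S$ has a unique zero $\widehat h$ in $\mathcal D$, and $|\widehat h-h^*|\le C\omega_k|U_k|$.

\emph{Step 3: removing the randomization.} Let $\Theta$ send a local parameter $h$ to the corresponding value of $P_k^{-1}W_n$. In Case R it is the identity. In Case W it is $2$-Lipschitz on $|h|\le2R$, and $\Theta(h)=h+O(\omega_kk^{-1/2}|h|^2)$ with $\omega_kk^{-1/2}=o(\ek)$.

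Let $\partial_tK$ be the set of points within distance $t$ of $\partial K$. By convexity, its intersection with a ball of radius $j$ has volume at most $8\pi j^2t$. Summing over spherical shells, we see that $\{h:h\in\partial_{t(1+|h|^2)}K\}$ has mass at most $Ct$ under $\phi_n$ and $\phi$. Its mass under $|\psi|$ therefore tends to zero with $t$, uniformly in $K$. By \eqref{eq:L1}, uniformly in $K$ and $t\le k^{-1/5}$,
\[
\bbP(\Theta(h^*)\in K)=\int_K(\phi_n+\ek\psi)+o(\ek),\qquad \bbP(\Theta(h^*)\in\partial_tK)\le Ct+o(\ek).
\]
Here and below, $C$ does not depend on $\Lambda$.

Choose $u_0$ with $\bbP(|U|\le u_0)\ge1/2$, and put $t_0=\omega_k/(\Lambda\sqrt k)\le\ek/\Lambda$. Since $\widehat h$ is independent of $U$, for $t=O(k^{-1/4})$ we have
\[
\tfrac12\bbP(\Theta(\widehat h)\in\partial_tK)\le\bbP(\Theta(h^*)\in\partial_{t+Cu_0t_0}K)+\bbP(\mathcal G^c)\le C(t+t_0)+o(\ek).
\]
If $\mathcal G$ holds and exactly one of $\Theta(\widehat h)$ and $\Theta(h^*)$ lies in $K$, then $\Theta(\widehat h)\in\partial_{Ct_0|U|}K$. Conditioning on $U$ gives
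\[
|\bbP(\Theta(\widehat h)\in K)-\bbP(\Theta(h^*)\in K)|\le Ct_0(1+\bbE|U|)+o(\ek)\le C\ek/\Lambda+o(\ek).
\]
As $\Lambda$ is arbitrary, the proof is complete.
\end{proof}

\subsection{An expansion for $-1<\gamma_0<-1/2$}

Now $1<\alpha<2$ and $0<\kappa<1$. Put $n_k=k^{1/\alpha}$, so that $\ek=\sqrt k/n_k$. The variables $X_i^0=E_i^{1/\alpha}$ have density $f(w)=\alpha w^\kappa e^{-w^\alpha}$. The function $g=f'/f=\kappa/w-\alpha w^\kappa$ is decreasing and convex. Let $y_i=n_kX_i^0$ and $y_*=\min_iy_i$, so that $\bbP(y_*>x)=e^{-x^\alpha}$. Let $\zeta_k$ be the unique zero on $(-y_*,\infty)$ of
\[
S^0(x)=n_k^{-1}\sum_{i=1}^kg(X_i^0+x/n_k).
\]
This is the normalized MLE in the translation model studied in \cite{W74}. We shall use the identity
\begin{equation}\label{eq:mean}
kn_k^{-1}\bbE[g(X_1^0);y_1>t]=-kn_k^{-1}f(t/n_k)=-\alpha t^\kappa e^{-t^\alpha/k}.
\end{equation}

\begin{lemma}\label{lem:zeta}
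We have $\bbP(|\zeta_k|>x)\le2e^{-x^\alpha}$ for $x>0$, and $\limsup\bbE\zeta_k<0$.
\end{lemma}

\begin{proof}
The residuals $w_i=X_i^0+\zeta_k/n_k$ are invariant under translation of the sample. Given the $w_i$, the variable $\zeta_k/n_k$ thus has a density $\pi(s)$ proportional to $\prod_if(w_i-s)$. Let $w_*=\min_iw_i$. Since $\sum g(w_i)=0$, for $0<s<w_*$ we have
\[
\log\frac{\pi(-s)}{\pi(s)}=\sum_i\int_0^s\{g(w_i+t)+g(w_i-t)-2g(w_i)\}\,dt\ \ge\ \frac{2\kappa}3\Big(\frac s{w_*}\Big)^3 .
\]
Indeed all the terms are non-negative by convexity, and we have kept only the contribution of $\kappa/w$ at $w_*$. For $s\ge w_*$, $\pi(s)=0$. It follows that
\[
\bbP(\zeta_k>x)\le\bbP(\zeta_k<-x)\le\bbP(y_*>x)=e^{-x^\alpha}.
\]
Moreover $n_kw_*=y_*+\zeta_k\le y_*$ when $\zeta_k<0$, so
\[
-\bbE\zeta_k\ge\bbE\Big[|\zeta_k|\Big(1-e^{-\frac{2\kappa}3(|\zeta_k|/y_*)^3}\Big);\ \zeta_k<0\Big].
\]
As $y_*$ is tight, it remains to show that $\bbP(\zeta_k>1)=\bbP(S^0(1)>0)$ stays away from zero.

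Condition on exactly $j$ of the $y_i$ being at most $1$, an event whose probability tends to $e^{-1}/j!$. These indices contribute at least $j\kappa/2-o(1)$ to $S^0(1)$. The sum of the other terms has mean and variance bounded by a constant free of $j$. This follows from \eqref{eq:mean}, from $k\bbE[y_1^{-2};y_1>1]=O(1)$ and from $k/n_k^2\to0$. For $j$ large enough, Chebyshev's inequality gives the claim.
\end{proof}

\begin{proposition}\label{prop:irr}
Let $-1<\gamma_0<-1/2$. With probability $1-o(\ek)$ there is an MLE with $|W_n|\le C\log k$. For this MLE, whenever $\Pi\Sigma\Pi^T$ is invertible,
\[
d\big(\Pi W_n,\ \cN(\Pi\beta_n+\ek\,\bbE\zeta_k\,\Pi P\nu,\ \Pi\Sigma\Pi^T)\big)=o(\ek).
\]
\end{proposition}

\begin{proof}
Let $y_0=k^{(1-1/\alpha)/4}$. Call an index $i$ \emph{near} if $y_i\le y_0$, and \emph{far} otherwise. We write $\mathrm{lg}$ for any fixed power of $\log k$. The choice of $y_0$ ensures that $y_0\le k^{1/8}$ and $y_0^\alpha k^{-1/2}\,\mathrm{lg}=O(\ek k^{-c})$. Put $B=k^{-1/2}\sum_{\rm far}\dot\ell_\circ(Z_i)$.

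We work on an event of probability $1-o(k^{-1/2})$ on which all $E_i$ lie in $\cU_k$, the conclusion of Lemma~\ref{lem:conc}(ii) holds, the variables $y_*,|\zeta_k|,|B|$ are at most $\log k$, there are at most $2y_0^\alpha$ near indices, and
\begin{gather*}
\sum_{\rm far}y_i^{-2}=O(y_0^{\alpha-2}),\qquad \frac1k\sum_{\rm far}\frac1{X_i}=O(1),\qquad \frac1{n_k}\sum_{\rm far}g(X_i^0)=-\alpha y_0^\kappa+O(k^{-c}),\\
\frac1k\sum_{\rm far}\ddot\ell_{\circ\circ}(Z_i)=-I_\circ+O(k^{-1/2}\,\mathrm{lg}),\qquad \frac1k\sum_{\rm far}\ddot\ell_{\circ3}(Z_i)=-I_{\circ3}+O(k^{-c}).
\end{gather*}
The estimates for the sums follow from Bernstein's inequality, using \eqref{eq:mean} and the bound $X_i\ge y_0/(2n_k)$ for far indices. Let $y_i'=n_kX_i$ and $y_*'=\min_iy_i'$. For near indices, $|y_i'-y_i|\le k^{-1/4}$.

\emph{Step 1: the scores.} Let $L=\sum_i\ell^W(\vartheta,X_i)$, $h_\circ=\sqrt k(a-\alpha,r)$ and $x=n_ks$. Uniformly for $|h_\circ|\le\log^2k$, $|x|\le2\log k$ and $x+y_*'\ge1/k$, we claim that
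\begin{align}
k^{-1/2}\partial_{(a,r)}L&=B-I_\circ(h_\circ-\ek x\,\nu_\circ)+O(\ek k^{-c}),\label{eq:s1}\\
n_k^{-1}\partial_sL&=(a-1)\sum_{\rm near}\frac1{x+y_i'}-\alpha y_0^\kappa+O(k^{-c}).\label{eq:s2}
\end{align}
For far indices we have $X_i+s\asymp X_i$. By Appendix A, any derivative of $\ell^W$ that involves $j$ differentiations in $s$ is then $O(\mathrm{lg}\,X_i^{-j})$.

In \eqref{eq:s1}, each near term is $O(k^{-1/2}\log k)$. For the far terms we use Taylor's formula at $\vartheta_0$, whose total remainder is $O(k^{-1/2}\,\mathrm{lg})$ by the estimates above.

In \eqref{eq:s2}, the terms $-az/w$ of the near indices are bounded, and they contribute $O(y_0^\alpha/n_k)$. For the far indices we move $(a,r,X_i)$ to $(\alpha,0,X_i^0)$, at a total cost $O(\ek k^\delta)$ for any $\delta>0$. We then move $s$ to $0$, at a cost $O(\mathrm{lg}\sum_{\rm far}y_i^{-2})$. This proves the claim. The same argument gives
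\[
S^0(x)=\widetilde S(x)+O(k^{-c}),\qquad \widetilde S(x):=\kappa\sum_{\rm near}\frac1{x+y_i}-\alpha y_0^\kappa,
\]
for $x>-y_*$ and $|x|\le2\log k$.

\emph{Step 2: solving the equations.} The function $\widetilde S$ is decreasing, with slope at most $-\kappa/(4\log k)^2$ on $(-y_*,3\log k]$. Its zero $\widetilde\zeta$ depends on the near observations only, and $|\widetilde\zeta-\zeta_k|=O(k^{-c})$.

For each admissible $x$, the gradient \eqref{eq:s1} points inwards on the circle $|h_\circ|=\log^2k$. It therefore vanishes at a point
\[
h_\circ(x)=I_\circ^{-1}B+\ek x\,\nu_\circ+O(\ek k^{-c}),
\]
which is unique and continuous in $x$ by strict concavity. Take $c'>0$ smaller than $1/4$ and than all the exponents $c$ above. The right-hand side of \eqref{eq:s2} is negative at $x=\widetilde\zeta+k^{-c'}$ and positive at $x=\max(\widetilde\zeta-k^{-c'},1/k-y_*')$. To see this, use the slope of $\widetilde S$ together with $|y_i'-y_i|\le k^{-1/4}$ and $|a-\alpha|\,y_0^\kappa\le k^{-1/4}$; at $x=1/k-y_*'$ the sum is at least $k$. So there is an MLE between these two points. Returning to the parameter $\theta$, we get
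\[
W_n=P(I_\circ^{-1}B,0)+\ek\widetilde\zeta\,P\nu+O(\ek k^{-c'}).
\]

\emph{Step 3: the distribution.} Condition on the set of near indices, of size at most $2y_0^\alpha$, and on the near observations. Then $\sqrt kB$ is a sum of i.i.d.\ vectors with bounded third moments. The vector $B$ has mean $\sm_{0,\circ}+O(y_0^\alpha k^{-1/2}\log k)$ and covariance $I_\circ+O(k^{-1/2})$. We use the Berry--Esseen theorem for convex sets \cite{B03}: a standardized sum of $j$ i.i.d.\ vectors is at distance $d$ at most $C\beta_3/\sqrt j$ from the normal law. Here $\beta_3$ is the standardized third absolute moment, and $C$ depends only on the dimension. Hence the conditional law of $B$ is within $o(\ek)$ of $\cN(\sm_{0,\circ},I_\circ)$.

Let $\cN_n=\cN(\Pi\beta_n,\Pi\Sigma\Pi^T)$. Since $\cN_n(\partial_tK)\le Ct$, we obtain, uniformly in $K$,
\[
\bbP(\Pi W_n\in K)=\bbE\,\cN_n(K-\ek\widetilde\zeta\,\Pi P\nu)+o(\ek).
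\]
The first two derivatives of $v\mapsto\cN_n(K-v)$ are bounded uniformly in $K$. We may thus replace $\widetilde\zeta$ by $\zeta_k$ at a cost $o(\ek)$, and then by $\bbE\zeta_k$ at a cost $O(\ek^2\bbE\zeta_k^2)=O(\ek^2)$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:unique}, Theorems~\ref{th:main} and~\ref{th:2nd}}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Existence is contained in Propositions~\ref{prop:exp} and~\ref{prop:irr}. Uniqueness and maximality follow from Lemma~\ref{lem:conc}(i) if $\gamma_0\ge0$. If $\gamma_0<0$, they follow from Lemma~\ref{lem:conc}(ii), since $H_n$ is eventually mapped into $B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider two Gaussian laws whose parameters are close to those of a fixed non-degenerate Gaussian law. Their distance $d$ is comparable to the distance between their parameters. Also, linear preimages of convex sets are convex. Part (a) therefore follows from Proposition~\ref{prop:exp} with Lemma~\ref{lem:gauss}, and from Proposition~\ref{prop:irr} with Lemma~\ref{lem:zeta}.

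For (b), let $e$ be essential. Suppose that, along a subsequence, the law of $e\cdot P_k^{-1}W_n$ is within $o(\ek)$ of some Gaussian law. By Proposition~\ref{prop:exp}, the mean and variance of that law differ by $O(\ek)$ from those of the corresponding marginal of $\phi_n$. Divide the difference of the two distribution functions by $\ek$ and pass to a further subsequence. In the limit we find that $\psi_e$ is a combination of $\phi_e'$ and $\phi_e''$, a contradiction. Now apply Lemma~\ref{lem:psi}, noting that $e_1\cdot P_k^{-1}W_n$ is a fixed multiple of $\sqrt k(\widehat\gamma_n-\gamma_0)$.

For (c), recall from Appendix A that $(P\nu)_1=e(\gamma_0)>0$. If $\gamma_0=-1/2$, then $h_1$ and $h_3$ are independent under $\phi$, so $\psi_{e_1}=0$. By Proposition~\ref{prop:exp} and Lemma~\ref{lem:gauss}, the law of $\sqrt k(\widehat\gamma_n-\gamma_0)$ is within $o(\ek)$ of a normal law with variance $\Sigma_{11}+\ek e(\gamma_0)^2$. If $\gamma_0<-1/2$, it is within $o(\ek)$ of a normal law with mean $\beta_{n,1}+\ek e(\gamma_0)\bbE\zeta_k$, and Lemma~\ref{lem:zeta} applies.
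\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2nd}]
We use Lemma 4.2 of Ferreira and de Haan \cite{FdH15}. Under \eqref{eq:2nd}, there are $A_0\sim A$ and $a_0=a(1+o(A))$ such that, for all $\epsilon,\delta>0$ and all $t,tx\ge t_0(\epsilon,\delta)$,
\[
\Big|\frac{V(tx)-V(t)}{a_0(t)}-\frac{x^{\gamma_0}-1}{\gamma_0}-A_0(t)H(x)\Big|\le\epsilon|A_0(t)|\,x^{\gamma_0+\rho}\max(x^\delta,x^{-\delta}).
\]
As $|A|$ is regularly varying, \eqref{eq:block} implies $k\le m^C$. The inequality thus applies to $t=m$ and $x=1/u$, for all $u\le2\log k$.

Let $b_m^*=V(m)$ if $\gamma_0\ge0$, and $b_m^*=V(\infty)+a(m)/\gamma_0$ if $\gamma_0<0$. In the second case, letting $x\to\infty$ gives $V(\infty)=V(m)+a_0(m)\{-1/\gamma_0+A_0(m)H(\infty)\}$, and we subtract this identity from the expansion. In both cases, with $\rho_*=1+|\gamma_0|+|\rho|$,
\[
\frac{V(m/u)-b_m^*}{a(m)}=q(u)+O\big(k^{-1/2}u^{-\gamma_0}(u^{-\delta}+u^{\rho_*})\big).
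\]
Since $q(ue^\eta)-q(u)=u^{-\gamma_0}q(e^\eta)$, Condition (C) holds with the constants $a(m)$ and $b_m^*$. Let $\beta_n$ be the corresponding bias \eqref{eq:beta}. The sequence $\Delta_n=\sqrt k(b_m^*-V(m))/a(m)$ is bounded. Centring at $V(m)$ translates $W_n$ by $\Delta_ne_2$, so the first assertion holds with
\begin{equation}\label{eq:betaprime}
\beta_n'=\beta_n+\Delta_ne_2 .
\end{equation}

Let $\gamma_0>-1/2$ and $\sqrt kA(m)\to\lambda$. For each $u$,
\[
\sqrt k\{q(ue^{\eta_n(u)})-q(u)\}=\lambda H(1/u)-\Delta_n+o(1).
\]
Also $\bbE\,\partial_x\partial_\theta\ell(\theta_0,q(E))=I_{\theta_0}e_2$, because $\partial_x=-\partial_\mu$. Dominated convergence gives $I_{\theta_0}\beta_n=\lambda b-\Delta_nI_{\theta_0}e_2+o(1)$, that is, $\beta_n'\to\lambda I_{\theta_0}^{-1}b$.

Finally, put $\delta_n=|\beta_n'-\lambda I_{\theta_0}^{-1}b|$. By Theorem~\ref{th:main}(a), the distance in the statement lies between $c\delta_n-C\ek$ and $C(\delta_n+\ek)$. By Theorem~\ref{th:main}(b), it is at least $c\ek$. It is therefore of order $\ek+\delta_n$.
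\end{proof}

\appendix

\section{Formulas in endpoint coordinates}

The gradient of $\ell^W$ is
\[
\nabla\ell^W=\Big(\frac1a+(1-z)\log w,\ \ 1-z,\ \ \frac{a-1-az}w\Big),
\]
and for $v\in\bbR^3$,
\begin{equation}\label{eq:hess}
-v^T\nabla^2\ell^Wv=\frac{v_1^2}{a^2}+z\Big(v_1\log w+v_2+\frac{av_3}w\Big)^2-\frac{2(1-z)v_1v_3}w+\frac{(a-1-az)v_3^2}{w^2}.
\end{equation}
For $\alpha>1$ the score is centred under the exact law. The entries of $\bbE\dot\ell\dot\ell^T=-\bbE\ddot\ell$ are
\begin{equation}\label{eq:info}
\begin{gathered}
I_{11}=\frac{\pi^2/6+(1+\digamma(1))^2}{\alpha^2},\qquad I_{12}=\frac{1+\digamma(1)}\alpha,\qquad I_{22}=1,\\
I_{13}=\Gamma(2+\gamma_0)\{1+\digamma(1+\gamma_0)\},\qquad I_{23}=\alpha\Gamma(2+\gamma_0),
\end{gathered}
\end{equation}
together with $I_{33}=\kappa^2\Gamma(1+2\gamma_0)$ when $\alpha>2$. The Jacobian is
\[
P=\begin{pmatrix}\alpha^{-2}&0&0\\0&1&\alpha\\-1/\alpha&-1/\alpha&0\end{pmatrix},
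\]
and
\begin{equation}\label{eq:Sigma}
\Sigma=PI^{-1}P^T\quad(\alpha>2),\qquad\qquad \Sigma=P\diag(I_\circ^{-1},0)P^T\quad(\alpha\le2).
\end{equation}
Any two rows of the first two columns of $P$ are linearly independent. Hence all principal $2\times2$ blocks of $\Sigma$ are invertible.

Since $\det I_\circ=\pi^2/(6\alpha^2)$, the first coordinate of $\nu=(-I_\circ^{-1}I_{\circ3},1)$ is
\[
\nu_1=\frac{6\alpha^2}{\pi^2}(I_{12}I_{23}-I_{13})=\alpha^2e(\gamma_0)>0,
\]
with $e(\gamma_0)$ as in \eqref{eq:e}. For $\alpha>2$ we have $I^{-1}e_3=\varrho\nu$. In particular, the derivative of $s$ in the direction $I_{\theta_0}^{-1}e_1$ is $(I^{-1}P^Te_1)_3=\varrho\,e(\gamma_0)>0$.

\section{Bounds for the derivatives of the likelihood}

The first lemma is close to Proposition B.1 of \cite{DF}. We need one more derivative, and we obtain the bounds from Cauchy's inequalities.

\begin{lemma}\label{lem:B1}
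Let $D(u)=(1+u)(1+|\log u|)^3(1+u^{\gamma_0})$. If $|\theta-\theta_0|\le c/D(u)$, then $\ell(\theta,q(u))$ is finite and $|\nabla_\theta^j\ell(\theta,q(u))|\le CD(u)^j$ for $1\le j\le4$.
\end{lemma}

\begin{proof}
Put $x=q(u)$, $w_t=1+\gamma_0tx$ for $0\le t\le1$, and $D_1=(1+|\log u|)(1+u^{\gamma_0})$. The ratio $t|x|/w_t$ increases with $t$, so
\[
\frac{1+t|x|}{w_t}\le CD_1,\qquad \int_0^1\frac{|x|}{w_t}\,dt=|\log u| .
\]
Let $\theta$ be complex with $\epsilon=|\theta-\theta_0|\le c/D_1$, and let $x'=(x-\mu)/\sigma$. Then $x'=x+O(\epsilon(1+|x|))$ and $1+\gamma tx'=w_t(1+O(\epsilon D_1))$. Hence
\[
\log z=-\int_0^1\frac{x'\,dt}{1+\gamma tx'}
\]
is holomorphic in $\theta$ and equals $\log u+O(\epsilon D_1(1+|\log u|))$. On the complex ball of radius $c/\{D_1(1+|\log u|)\}$ we thus have $|\ell|\le C(1+u)(1+|\log u|)$. Cauchy's inequalities give the result.
\end{proof}

When $\gamma_0>-1/3$, the variable $D(E)^3E^{-\delta}$ is integrable for small $\delta>0$. The identity
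\[
u\,\partial_u\ell(\theta,q(u))=(1+\gamma_0\mu)\,\partial_\mu\ell+\gamma_0(1+\sigma\,\partial_\sigma\ell)
\]
shows that $|uf'(u)|\le CD(u)^3$ for every entry $f$ of $\dot\ell$, $\ddot\ell$ or $\dot\ell\dot\ell^T$. In endpoint coordinates, Appendix A gives
\[
|f(u)|+|uf'(u)|\le C(u^{-j/\alpha}+u^C),
\]
with $j=1$ for entries of $\dot\ell$, and $j=2$ for entries of $\ddot\ell$ and $\dot\ell\dot\ell^T$. For all of these entries but the last diagonal one, $u^{-2/\alpha}$ may be replaced by $u^{-1/\alpha}(1+|\log u|)$.

\begin{lemma}\label{lem:B2}
Let $D_W(w)=(1+|\log w|)(1+w^4)$. In Case W, let $|h|\le2R$ and $\widetilde y=y+h_3>0$. Put $w=\widetilde y/n_k$ and $\widetilde T=\max\{1/\widetilde y,D_W(w)/\sqrt k\}$. Then, for $1\le j\le4$,
\[
\big|\nabla^jl(h)-\kappa\nabla^j\log(y+h_3)\big|\le\frac C{\sqrt k}\Big(\frac{|h_1|}{\widetilde y^{\,j}}+D_W(w)\,\widetilde T^{\,j-1}\Big).
\]
\end{lemma}

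\begin{proof}
Up to a constant, the difference $l-\kappa\log\widetilde y$ equals $\log a+r+k^{-1/2}h_1\log w-z$. The first three terms clearly satisfy the bound. Differentiate $z=e^rw^a$ a total of $j$ times, of which $i$ are in $(h_1,h_2)$. The result is
\[
O\big(z\,\{k^{-1/2}(1+|\log w|)\}^i\,\widetilde y^{\,i-j}\big).
\]
If $i\ge1$, use $z(1+|\log w|)\le CD_W(w)$. If $i=0$, use $z/\widetilde y=e^rw^{a-1}/n_k\le CD_W(w)/\sqrt k$.
\end{proof}

If $T(1+|h|)\le1/2$, then $\widetilde y\asymp y$, $\widetilde y>1$ and $|h_1|\le\widetilde y$, which gives (F1). If $\widetilde y>\tau$, then $D_W(w)$ is at most a power of $\log k$, which gives (F2).

\end{document}
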